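\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\we}{\wedge}
\newcommand{\pt}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cEnd}{{\mathcal E}nd\,}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\loc}{{\rm loc}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
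\newtheorem{corollary}{Corollary}

\begin{document}

\title[Direct images for families of stable sheaves]{Curvature of higher direct images\\ for families of stable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be a flat family of stable reflexive sheaves on a compact K\"ahler manifold of dimension $n$. The singular Hermite-Einstein metrics of Bando and Siu induce $L^2$ inner products on its higher direct images. We prove that the curvature formula, which Geiger and Schumacher found for vector bundles, holds as an identity of currents in the degrees $0$, $1$ and $n$. The singularities of the fibers need not be isolated, and they may move, merge or disappear. In the degrees $0$ and $n$ torsion free degenerations are allowed as well. In every other degree the statement fails for reflexive sheaves of rank two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
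Let $(X,g)$ be a connected compact K\"ahler manifold of dimension $n\geq 2$ with K\"ahler form $\omega=\ii g_{\alpha\ol\beta}dz^\alpha\we dz^{\ol\beta}$, and let $S$ be a complex manifold with local coordinates $s^k$. By a {\em family of stable sheaves} we mean a coherent sheaf $\cF$ of rank $r$ on $X\times S$, flat over $S$, whose fibers $\cF_s$ are torsion free and slope stable. Let $Z$ be the set where $\cF$ is not locally free, and let $F$ be the vector bundle given by $\cF$ on $Y=(X\times S)\setminus Z$. The slices $Z_s\subset X$ have codimension at least two.

By the theorem of Bando and Siu \cite{BS94}, each $F_s\to X\setminus Z_s$ has a Hermite-Einstein metric $h_s$ which is {\em admissible}, i.e.\ has square integrable curvature. It is unique up to a constant and induces a smooth Hermite-Einstein metric on $\det\cF_s$. The equation for the latter is linear, so we can and do choose the constants such that $\det h$ is a smooth metric on $\det\cF$. Then
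\[
\Phi_{k\ol l}=-\frac1r\,\pt_k\pt_{\ol l}\log\det h
\]
is a smooth function of $s$ alone.

We define the norm of a class in $H^q(X,\cF_s)$ as the infimum of the $L^2$ norms of its smooth Dolbeault representatives. Minimizing sequences converge in $L^2$, and we call the limit the {\em harmonic representative}. Let $p:X\times S\to S$ be the projection. If $\dim H^q(X,\cF_s)$ is constant, we obtain a possibly degenerate hermitian metric on the locally free sheaf $R^qp_*\cF$, the {\em $L^2$ metric}. Our aim is to determine its curvature.

We will see in Proposition~\ref{pr:first} that $h$ has weak derivatives with respect to $s$. For almost all $s$ the form $\rho_k=\db(h^{-1}\pt_kh)$ on $X\setminus Z_s$ turns out to be the unique square integrable harmonic representative of the Kodaira-Spencer class of $F_s$. We set
\[
B_{k\ol l}=g^{\ol\beta\alpha}\big[\rho_{k\ol\beta},(\rho_{l\ol\alpha})^*\big],
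\]
and write $G$ for the Green operator on sections (Section~\ref{sec:l2}). Let $\rho_k\cup$ be exterior multiplication combined with the action of the endomorphism part, and let $\rho_k^*\cap$ be its adjoint. For a harmonic representative $\xi$ of degree $q$ we denote by $T_k\xi$ and $Q_l\xi$ the $(0,q)$-forms of least $L^2$ norm that satisfy
\begin{equation}\label{eq:TQ}
\db(T_k\xi)=\rho_k\cup\xi,\qquad \db^*(Q_l\xi)=\rho_l^*\cap\xi\qquad\text{on }X\setminus Z_s .
\end{equation}
For $q=1$ the first equation comes with a boundary condition: whenever $\xi=\db v$ on an open set $U\subset X$ with $v$ bounded, $T_k\xi+\rho_kv$ must have a square integrable primitive near every point of $U$. Away from $Z_s$ this follows from the equation.

\begin{theorem}\label{th:main}
Let $\cF$ be a family of stable sheaves, let $q\in\{0,1,n\}$, and let $\dim H^q(X,\cF_s)$ be constant. For $q=0$ assume that almost all fibers are reflexive, and for $q=1$ that all fibers are reflexive.

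Then the $L^2$ metric on $R^qp_*\cF$ is positive definite, continuous and of class $W^{1,2}_\loc$, and its curvature current has coefficients in $L^1_\loc(S)$. Let $\xi_\mu$ be the harmonic representatives of a holomorphic frame. For almost all $s$ the equations \eqref{eq:TQ} are solvable in $L^2$, and
\begin{equation}\label{eq:main}
\begin{split}
R_{\mu\ol\nu k\ol l}&=\langle Q_l\xi_\mu,Q_k\xi_\nu\rangle+\langle G(B_{k\ol l})\,\xi_\mu,\xi_\nu\rangle\\
&\quad-\langle T_k\xi_\mu,T_l\xi_\nu\rangle+\Phi_{k\ol l}\,\langle\xi_\mu,\xi_\nu\rangle .
\end{split}
\end{equation}
All four integrals converge absolutely and define functions in $L^1_\loc(S)$. We have $Q_l=0$ for $q=0$ and $T_k=0$ for $q=n$.
\end{theorem}

In the remaining degrees there is no such theorem.

\begin{theorem}\label{th:sharp}
Let $2\leq q\leq n-1$, and let $X$ be the product of $\PP^3$ with a flat complex torus of dimension $n-3$.
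\begin{itemize}
\item[(a)] There is a stable reflexive sheaf of rank two on $X$ with a non-zero cohomology class of degree $q$ whose norm is zero.
\item[(b)] There is a family of stable reflexive sheaves of rank two on $X$ such that $\dim H^q(X,\cF_s)$ is constant and the $L^2$ metric is positive definite, but for almost all $s$ the second equation in \eqref{eq:TQ} has no solution in $L^2$ for some $\xi$.
\end{itemize}
\end{theorem}

If $Z$ is empty, then $T_k\xi=\db^*G(\rho_k\cup\xi)$ and $Q_l\xi=\db G(\rho_l^*\cap\xi)$ with the usual Green operators, and \eqref{eq:main} is the formula that Geiger and Schumacher proved for all $q$ in \cite[Theorem~1]{GS17}. It was preceded by the case $q=0$, due to To and Weng \cite{TW98}, and by the computation of the Weil-Petersson curvature by Schumacher and Toma \cite{ST92}. Formulas for varying manifolds were obtained later by Wang \cite{Wa16}, Naumann \cite{Na21}, Berndtsson-P\u{a}un-Wang \cite{BPW22} and Choi-Schumacher \cite{CS24}. These formulas concern vector bundles with smooth metrics. For vector bundles that degenerate to singular sheaves, the Hermite-Einstein connections are known to vary continuously in the sense of Uhlenbeck \cite{BTT17,GSTW21}, and Biswas and Schumacher extended the Weil-Petersson form as a positive current \cite{BiS16}. A deformation theory for instantons with isolated conical singularities is developed in \cite{GW26}.

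Theorem~\ref{th:main} applies to families without a single locally free fiber, and it assumes nothing about the type of the singularities. For degenerating vector bundles it shows that the curvature is integrable near the singular fibers and has no mass there. At the end of Section~\ref{sec:curv} we also extend the formula of \cite{ST92} to locally trivial deformations of reflexive sheaves.

For vector bundles the differentiability of $h$ comes from the implicit function theorem. Here the bundles $F_s$ live on varying open sets, and their topology may change. We obtain first derivatives from an adiabatic approximation on the total space instead. This step uses the blow-up regularization of \cite{BS94}, Donaldson's solution of the Dirichlet problem \cite{Do92}, and Bott-Chern forms as in \cite{Do85,Si88}. The curvature of $h$ in the directions of $S$ is then read off from the holonomy around small loops. This is possible because, along a real path in $S$, the sets $Z_s$ sweep out a set of capacity zero.

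\section{The $L^2$ metric on a singular fiber}\label{sec:l2}
We write $\Omega=\db(h^{-1}\pt h)$ for the curvature of a metric $h$, and $K=K(h)=g^{\ol\beta\alpha}\Omega_{\alpha\ol\beta}$ for its mean curvature. Let $\Delta=g^{\ol\beta\alpha}\pt_\alpha\pt_{\ol\beta}$, and let $\Box=\db^*\db$ on sections. Pointwise and $L^2$ inner products are denoted by $(\,,)$ and $\langle\,,\rangle$. Besides the existence theorem we use the following results of \cite{BS94}. If a metric on a reflexive sheaf has square integrable curvature and bounded mean curvature, then local sections of the sheaf are locally bounded. A reflexive sheaf with an admissible Hermite-Einstein metric is polystable. Finally, for metrics whose mean curvature is scalar and bounded with all derivatives, two-sided $C^0$ bounds imply interior bounds for all derivatives (a detailed proof is in \cite{JW18}).

An analytic set $A$ of codimension at least two has tubular neighborhoods of volume $O(t^4)$, where $t$ is the radius. So there are cut-off functions $\chi_t$ that vanish near $A$, equal $1$ at distance $\geq t$, and satisfy $\|d\chi_t\|_{L^4}+\|\Delta\chi_t\|_{L^2}\leq C$ locally. They give the following removability statement on any K\"ahler manifold.
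\begin{itemize}
\item[(R)] If $f\in L^2_\loc$ and $\varphi\in L^1_\loc$ satisfy $\Delta f\geq\varphi$ outside $A$, then this inequality holds across $A$.
\end{itemize}
The operator $N=(1-\Delta)^{-1}$ on $X$ has a positive kernel. For $\varphi\geq0$ and real $f$ we have the well-known inequality
\begin{equation}\label{eq:hardy}
\int_X\varphi f^2\leq C\sup(N\varphi)\,\|f\|^2_{W^{1,2}(X)} .
\end{equation}
Indeed, we may assume that $\varphi\not\equiv0$ is bounded, and for $V=N\varphi$ integration by parts gives $\int f^2V^{-1}(1-\Delta)V\leq\int (f^2+|\pt f|^2)$.

Let $E$ be a hermitian holomorphic bundle on $X\setminus A$ with bounded mean curvature. We denote by $W$ the space of its sections with $\|u\|_W^2=\|u\|^2+\|\nabla u\|^2<\infty$.

\begin{lemma}\label{le:W}
The following statements hold, with constants that depend on $A$ and $E$ only through $\sup|K|$.
\begin{itemize}
\item[(a)] Smooth sections with compact support in $X\setminus A$ are dense in $W$. For $u\in W$ we have
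$\||u|\|_{W^{1,2}(X)}\leq C\|u\|_W\leq C'(\|u\|+\|\db u\|)$, and the inclusion $W\subset L^2$ is compact.
\item[(b)] Let $U'\Subset U\subset X$ be open, and let $u$ be a section on $U\setminus A$ with $M=\|u\|_{L^2(U)}+\sup|\Box u|<\infty$. Then $|u|\leq CM$ on $U'$, and $N(1_{U'}|\nabla u|^2)\leq CM^2$.
\item[(c)] If $u$ and $\db u$ are square integrable on $X\setminus A$, then $u\in W$. For bounded $u$ it suffices to know this outside a closed set $\Sigma\supset A$ of zero $(2n-2)$-dimensional Hausdorff measure.
\end{itemize}
\end{lemma}
\begin{proof}
The truncations $u\min(1,j/|u|)$ converge to $u$ in $W$, and bounded sections are approximated by means of the $\chi_t$. For compactly supported sections the inequalities in (a) follow from Kato's inequality and from
\begin{equation}\label{eq:bochner}
\Delta|u|^2=|\nabla u|^2-2\,{\rm Re}(\Box u,u)-(Ku,u).
\end{equation}
By the Sobolev inequality for $|u|$, a bounded sequence in $W$ loses no $L^2$ mass at $A$. This gives compactness.

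In (b), Kato's inequality gives $\Delta|u|\geq-C|u|-|\Box u|$. By (R) and the mean value inequality, $|u|\leq CM$ on compact subsets of $U$. Take $\chi\in C^\infty_c(U)$ with $\chi=1$ on $U'$. Then \eqref{eq:bochner} yields
\[
(1-\Delta)(CM^2-\chi^2|u|^2)\geq\min(\tfrac12\chi^2|\nabla u|^2,j)
\]
for all $j$, and by (R) this holds on $X$. We apply $N$ and let $j\to\infty$.

A set $\Sigma$ as in (c) has capacity zero: there are cut-off functions $\chi_j$ that vanish near $\Sigma$ and tend to $1$ in $W^{1,2}(X)$. If $u$ is bounded, the sequence $\chi_ju$ is bounded in $W$ by (a), so $u\in W$. For the first assertion of (c), note that $\db W$ is closed by (a). Choose $u_1\in W$ with $\db(u-u_1)\perp\db W$. Then $\Box(u-u_1)=0$, and $u-u_1\in W$ by (b).
\end{proof}

Let $\Pi$ be the orthogonal projection onto the holomorphic sections in $W$. By (a) the Green operator $G$ maps the dual space of $W$ to $W$; it is characterized by $\Box G=1-\Pi$ and $\Pi G=0$.

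Suppose that $E=\End F_s$. Then $K=0$, and the only holomorphic sections are the multiples of the identity, because $\cF_s^{**}$ is simple. By (b) the operator $G$ is bounded on $L^\infty$, hence by symmetry on $L^1$. For bounded trace free $\phi$ we have $\Delta|G\phi|\geq-|\phi|$ on $X$. The constant $1$ and the scalar Green kernel, normalized to be non-negative, are dominated by a multiple of the kernel of $N$. So Green's representation formula gives
\begin{equation}\label{eq:GN}
|G\phi|\leq C\,N|\phi| ,
\end{equation}
where $C$ depends only on $X$ and on a lower bound for the first positive eigenvalue of $\Box$. By density \eqref{eq:GN} holds for all trace free $\phi\in L^1$. This defines $G(B_{k\ol l})$ when the $\rho_k$ are square integrable.

\begin{lemma}\label{le:unique}
A smooth section $w$ of $\End F_s$ with $\db w\in L^2$ belongs to $W$. Consequently, a class in $H^1(X\setminus Z_s,\End F_s)$ contains at most one square integrable $\db^*$-closed form.
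\end{lemma}
\begin{proof}
Near a point of $X$ choose sections $\sigma_1,\ldots,\sigma_r$ of $\cF_s$ such that $f=\sigma_1\we\ldots\we\sigma_r$ is not identically zero. We trivialize $\det\cF_s$ and regard $f$ as a function. Replacing one factor by some $w\sigma_j$ gives a function whose $\db$-derivative is in $L^2$, as the $\sigma_j$ are bounded. This derivative is $\db$-closed across $Z_s$, so it has local primitives in $L^2$. By Hartogs' theorem the function itself is in $L^2_\loc$. Now Cramer's rule shows that $|f|^2|w|\in L^2_\loc$. Hence $|w|^{1-b}\in L^4(X)$ for some $0<b<1$.

Set $e=(1+\varepsilon|w|^2)^{-b}$, $x=(\pt w,w)$ and $y=(w,\db w)$, so that $x+y=\pt|w|^2$. Integrating \eqref{eq:bochner} for the section $\chi_te^{1/2}w$ we get
\[
\int\chi_t^2e\,(|\pt w|^2-|\db w|^2)+\int{\rm Re}\big(x-y,\pt(\chi_t^2e)\big)=0 .
\]
Since ${\rm Re}(x-y,x+y)\leq|w|^2|\pt w|^2$ and $b<1$, it follows that
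\[
\int\chi_t^2e\,|\pt w|^2\leq C\|\db w\|^2+C\int e\,|w|^2|\pt\chi_t|^2
\]
with $C$ depending only on $b$. The last integral tends to zero with $t$, because $e|w|^2\in L^2$. Letting $\varepsilon\to0$ we find $\nabla w\in L^2$. The Poincar\'e inequality for the functions $\min(|w|,j)$ then gives $w\in L^2$. The second claim follows, because $\db^*$-closed $L^2$ forms are orthogonal to $\db W$.
\end{proof}

We turn to harmonic representatives. By Malgrange's flatness theorem \cite{Ma66} the complex $\cA^{0,\bullet}\otimes_{\cO_X}\cF_s$ is a fine resolution of $\cF_s$. Its sections are the smooth forms meant in the introduction, and they are bounded with respect to $h_s$. Using the $\chi_t$ one sees that the harmonic representative is the unique element in the $L^2$ closure of a Dolbeault class which is $\db^*$-closed on $X\setminus Z_s$.

Let $q=1$, and let $\cF_s$ be reflexive. We denote by $\cZ$ the space of $L^2$ forms of type $(0,1)$ that have a square integrable primitive near every point of $X$. Differences of local primitives are holomorphic outside $Z_s$, hence sections of $\cF_s$. With Lemma~\ref{le:W}(c) we obtain
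\begin{equation}\label{eq:Z}
H^1(X,\cF_s)=\cZ/\db W .
\end{equation}
As $\db W$ is closed, the $L^2$ metric is positive definite, and the harmonic representatives form the orthogonal complement of $\db W$ in $\cZ$. The same holds for $\cEnd\cF_s$.

For an $F_s$-valued $(0,q)$-form $\xi$ we define the $F_s^*\otimes K_X$-valued $(0,n-q)$-form $\#\xi$ by $\varphi\we\#\xi=(\varphi,\xi)\,\omega^n/n!$. The map $\#$ is an antilinear isometry. For $q=n$, an $L^2$ form $\xi$ is orthogonal to all smooth $\db$-exact forms if and only if $\#\xi\in\Hom(\cF_s,K_X)$. By Serre duality the $L^2$ metric on $H^n(X,\cF_s)$ is therefore dual to the $L^2$ metric on $\Hom(\cF_s,K_X)$.

\section{Dependence on the parameter}\label{sec:par}
The problem is local in $S$. We take for $S$ the polydisc of radius $5$, with $\cF$ defined near its closure, and let $\omega_S=\ii\sum ds^k\we ds^{\ol k}$. Constants are locally uniform in $s$.

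By Hironaka's theorem there is a composition $\pi:\wt Y\to X\times S$ of blow-ups with smooth centers over $Z$ such that $\wt F=\pi^*\cF/{\rm torsion}$ is locally free. There is a function $\psi\leq-1$, with logarithmic poles along all exceptional divisors and smooth elsewhere, such that
\[
\kappa=\omega+\omega_S+\ddb\psi
\]
extends to a K\"ahler form on $\wt Y$. We fix a smooth metric $\wt h$ on $\wt F$ and set
\[
\delta=\det h/\det\wt h,\qquad \wh h=\delta^{1/r}\,\wt h .
\]
Local generators $\sigma_i$ of $\cF$ also generate $\wt F$. So for any metric $h'$ the function $\tr(\wt h^{-1}h')$ is comparable to $\sum|\sigma_i|^2_{h'}$, and $\delta$ is comparable to $\sum|\sigma_{i_1}\we\ldots\we\sigma_{i_r}|^2$. In particular $\delta$ is bounded and $|\log\delta|\leq C|\psi|$. Moreover, the functions $\log\delta(\cdot,s)$ are bounded in $L^2(X)$, by the compactness theorem for plurisubharmonic functions. On each single fiber we know that $h_s\leq C_s\wt h$, and hence $h_s\geq C_s^{1-r}\delta\,\wt h$.

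We call a metric {\em projectively Hermite-Einstein}, if its mean curvature is scalar. For two metrics $h'$ and $h'f$, and $d=|K(h'f)-K(h')|$, we recall the standard inequalities (cf.\ \cite[Lemma~3.1]{Si88})
\begin{equation}\label{eq:trace}
\Delta\tr f\geq|f^{-1/2}\pt f|^2-d\,\tr f,\qquad\Delta\log\tr f\geq-d .
\end{equation}

\begin{lemma}\label{le:compact}
Let $\iota_j(w)=s_j+(t_jw,0,\ldots,0)$, where $s_j\to s_0\in S$ and $t_j\to0$. Let $D_j$ be an open disc in $\C$, or $\C$ itself if $t_j=0$, such that all $\iota_j(D_j)$ lie in a fixed compact subset of $S$. Let $h_j$ be a continuous metric on the pull-back of $F$ by $\id\times\iota_j$ with $\det h_j=\det h$. Assume that $h_j$ is smooth and projectively Hermite-Einstein for $\omega+\ii dw\we d\ol w$ over $D_j$, that $h_j=\wh h$ elsewhere, and that $m_j=\sup\tr(\wt h^{-1}h_j)$ is finite.

Then the sequence $m_j$ is bounded. If the $D_j$ exhaust $\C$, then $h_j\to h_{s_0}$ locally uniformly on $(X\setminus Z_{s_0})\times\C$.
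\end{lemma}
\begin{proof}
We pass to subsequences freely, and may assume that $m_j\to\infty$ or that the $D_j$ exhaust $\C$. In the first case we translate $w$, which may change $s_0$, so that $\tr(\wt h^{-1}h_j)\geq m_j/2$ at some point of $X\times\{0\}$. Extend $h_{s_0}$ to a smooth metric $h'$ on $F$, and set $f_j=h'^{-1}h_j/m_j$. On compact subsets of $(X\setminus Z_{s_0})\times\C$ the $f_j$ are bounded. Over $D_j$ the inequalities \eqref{eq:trace} hold on these sets with $d=o(1)$, since both mean curvatures tend to the Einstein constant.

Let $\gamma>0$. The functions $\log\max(\tr f_j,\gamma)$ have Laplacian $\geq-o(1)$ on compact sets. This is also true across $\pt D_j$, because $m_j\to\infty$ if that boundary is present. So they converge in $L^1_\loc$ to a subharmonic function, which is at most $C+|\log\delta(\cdot,s_0)|$. By (R) and the mean value inequality the limit is subharmonic and bounded on $X\times\C$. As $X\times\C$ is parabolic, it is constant. Since $\gamma$ was arbitrary, $\tr f_j$ converges in $L^1_\loc$ to a constant $rc\geq0$.

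If the $D_j$ exhaust $\C$, the first inequality in \eqref{eq:trace} now shows that $\pt f_j\to0$ in $L^2_\loc$. So $f_j$ converges in $L^2_\loc$ to a parallel endomorphism, which is $c\cdot\id$ by simplicity. Taking determinants we get $c=\lim1/m_j$. If the $D_j$ do not exhaust $\C$, then a subsequence omits a fixed open set, and $f_j\to0$ there. In both cases $m_j\to\infty$ implies $c=0$.

Suppose that $m_j\to\infty$. For local generators $\sigma_i$ and a large constant $C$ the functions $v_j=\max(\sum|\sigma_i|^2_{h_j},C)/m_j$ are uniformly bounded and tend to zero in measure. By (R) they satisfy $\Delta v_j\geq-C'v_j$ across the singular set. So they tend to zero locally uniformly, also near $Z_{s_0}\times\C$. This contradicts our normalization on $X\times\{0\}$.

Hence $m_j$ is bounded. If the $D_j$ exhaust $\C$, then $c>0$ and $\det f_j\to c^r$ locally uniformly. The mean value inequality gives $\tr f_j\leq rc+o(1)$ locally uniformly. Together these force $f_j\to c\cdot\id$ locally uniformly.
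\end{proof}

Taking $t_j=0$ and $h_j=h_{s_j}$ we see that $h$ is continuous on $Y$ and that
\begin{equation}\label{eq:C0}
C^{-1}\delta\,\wt h\leq h\leq C\,\wt h .
\end{equation}
By the interior estimate all derivatives of $h$ along $X$ are continuous on $Y$ as well.

\begin{lemma}\label{le:hartogs}
Given $s_0$ and $U\Subset X\setminus Z_{s_0}$, there are $U'\Subset X\setminus Z_{s_0}$ and $C$ such that
$\|v\|_{L^2(U)}\leq C\|\db v\|_{L^2(U')}$
for all $s$ near $s_0$ and all smooth trace free endomorphisms $v$ of $F_s$.
\end{lemma}
\begin{proof}
Every point of $Z_{s_0}$ is the center of a linear disc, in local coordinates, whose boundary avoids $Z_{s_0}$. A generic nearby disc with a given center outside $Z_{s_0}$ avoids $Z_{s_0}$ altogether, since the codimension is at least two. So we may enlarge $U$ such that every $x\in X\setminus Z_{s_0}$ is the center of a closed disc in $X\setminus Z_{s_0}$ with boundary in $U$. We thicken this disc to a polydisc $D$, and trivialize $F$ over the product of a neighborhood of $\ol D$ with a neighborhood of $s_0$. The Cauchy formula on the parallel discs bounds the $L^2$ norm of $v$ near $x$ by $C(\|v\|_{L^2(U)}+\|\db v\|_{L^2(D)})$.

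If the lemma were false, there would be $s_j\to s_0$ and $v_j$ with $\|v_j\|_{L^2(U)}=1$ and $\db v_j\to0$ in $L^2_\loc(X\setminus Z_{s_0})$. By the above bound and ellipticity, a subsequence would converge in $L^2_\loc$ to a non-zero trace free holomorphic endomorphism of $F_{s_0}$. This is impossible.
\end{proof}

We call a section or relative form on $Y$ {\em regular}, if its coefficients in holomorphic frames over small products $U\times V\Subset Y$ belong to $C^0(V,W^{j,2}(U))\cap W^{1,2}(V,W^{j,2}(U))$ for all $j$. Regularity is preserved by products and by derivatives along $X$, and the Leibniz rule holds.

\begin{proposition}\label{pr:first}
The metric $h$ is regular, and $\rho_k\in L^2(X\times V)$ for all $V\Subset S$. For almost all $s$, the form $\rho_k$ is the unique square integrable $\db^*$-closed representative of the Kodaira-Spencer class of $F_s$ in $H^1(X\setminus Z_s,\End F_s)$.
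\end{proposition}
\begin{proof}
It suffices to treat $k=1$ near $s=0$. Write $s=(s^1,s')$ and $\beta=\ii ds^1\we ds^{\ol1}$. By Sard's theorem, for almost all $s'$ with $|s'|\leq1$ there is a radius $R\in(3,4)$ such that
\[
M=\pi^{-1}\big(X\times\{|s^1|\leq R\}\times\{s'\}\big)
\]
is a connected manifold with smooth boundary. The quantity $I(s')=\int_M\psi^2\kappa^{n+1}$ is bounded by an integrable function of $s'$, by Fubini's theorem.

{\em Step 1: the approximation.} For $0<\varepsilon\leq1$ and $0<\tau\leq1/(2n)$ we set $\alpha=\omega+\tau\kappa$ and equip $M$ with the K\"ahler form $\omega'=\alpha+\varepsilon^{-1}\beta$. Donaldson \cite[Theorem~1]{Do92} showed that on a compact K\"ahler manifold with non-empty boundary every holomorphic vector bundle has a smooth metric with $K=0$ and prescribed boundary values. After a conformal change we get a projectively Hermite-Einstein metric $\wt he^u$ on $\wt F|M$ with $\tr u=0$ and $u|\pt M=0$.

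Let $\Lambda'$ and $\Delta'$ be the trace and the Laplacian for $\omega'$. As $\omega\leq\omega'$ has rank at most $n$, we have $\Lambda'\omega\leq n\leq n\Lambda'(\tau\kappa+\varepsilon^{-1}\beta)$. Inserting this into the definition of $\kappa$ we find
\[
\Lambda'\kappa\leq2\Delta'\big(\psi+(1+n/\varepsilon)|s^1|^2\big)
\]
outside the exceptional divisor. By \eqref{eq:trace} we have $\Delta'\log\tr e^u\geq-C\Lambda'\kappa$. Since $\psi$ tends to $-\infty$ at the exceptional divisor and $\tr u=0$, the maximum principle gives
\begin{equation}\label{eq:ueps}
|u|\leq C_\varepsilon|\psi|
\end{equation}
uniformly in $\tau$. So along a sequence $\tau\to0$ the sections $u$ converge with all derivatives, in the interior of $M\cap Y$, to some $u_\varepsilon$. The functions $\log(\tr e^u/r)\geq0$ vanish on $\pt M$. Locally on $M\cap Y$ they are bounded, with Laplacians bounded from below, uniformly in $\tau$. A local barrier therefore shows that $u_\varepsilon$ has boundary value zero on $\pt M\cap Y$.

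Let $h_\varepsilon=\wh he^{u_\varepsilon}$, extended by $\wh h$ to $|s^1|\geq R$. For $|s^1|<R$ it is projectively Hermite-Einstein with respect to $\omega+\varepsilon^{-1}\beta$. For large $C$ the functions $\log\max(\sum|\sigma_i|^2_{h_\varepsilon},C)$ have Laplacians bounded from below outside $Z$, and they are locally square integrable by \eqref{eq:ueps}. By (R) they are locally bounded. Thus Lemma~\ref{le:compact} applies with $t_j=\sqrt{\varepsilon_j}$. It shows that $h_\varepsilon\to h$ locally uniformly outside $Z$ for $|s^1|<3$. It also shows that $h_\varepsilon\leq C\wt h$, and hence
\begin{equation}\label{eq:uuni}
|u_\varepsilon|\leq C|\psi| ,
\end{equation}
for $\varepsilon\leq\varepsilon_0$, where $C$ and $\varepsilon_0$ do not depend on $s'$.

{\em Step 2: the energy.} Let $\tau>0$ again. Denote by $\Theta_t$ the trace free part of $\ii\,\Omega$ for the metric $\wt he^{tu}$, and set
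\[
\Gamma=\varepsilon\,\omega'^n=\alpha^{n-1}\we(\varepsilon\alpha+n\beta).
\]
Our equation reads $\Theta_1\we\Gamma=0$. On real $(1,1)$-forms at a point the quadratic form $\gamma^2\we\alpha^{n-1}$ has Lorentzian signature, and it is positive on $\varepsilon\alpha+n\beta$. Therefore
\begin{equation}\label{eq:HR}
-\tr\Theta_1^2\we\alpha^{n-1}\geq0 .
\end{equation}
Let $b_t=\tr(u\Theta_t)$, and let $\pt^t$ be the $(1,0)$-part of the connection of $\wt he^{tu}$. From $\dot\Theta_t=\ii\,\db\pt^tu$ we get
\[
\tr\Theta_0^2-\tr\Theta_1^2=2\ddb\int_0^1b_t\,dt,\qquad b_t=b_0-\frac t2\ddb|u|^2+c_t ,
\]
where $c_0=0$ and $\dot c_t=\ii\tr(\pt^tu\we\db u)\geq0$. Take cut-off functions $\chi(s^1)$ and $\chi'(s^1)$ that equal $1$ for $|s^1|\leq1$ and $|s^1|\leq2$, and are supported in $|s^1|<2$ and $|s^1|<3$ respectively. Then $\ddb\chi\we\alpha^{n-1}\leq C\chi'\Gamma$. Since $b_1\we\Gamma=0$, we have
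\[
\int\chi'c_t\we\Gamma\leq\int\chi'c_1\we\Gamma=\frac12\int|u|^2\,\ddb\chi'\we\Gamma-\int\chi'b_0\we\Gamma .
\]
The forms $\alpha$, $\beta$ and $\Theta_0$ are bounded with respect to $\kappa$. So integration by parts yields
\[
-\int_M\chi\,\tr\Theta_1^2\we\alpha^{n-1}\leq C\int_M(1+|u|^2)\,\kappa^{n+1}
\]
with $C$ independent of $\varepsilon$, $\tau$ and $s'$.

Now let $\tau\to0$. We use \eqref{eq:HR} and Fatou's lemma on the left, and \eqref{eq:ueps} and dominated convergence on the right. Let $\Omega^\varepsilon$ be the trace free curvature of $h_\varepsilon$, and $\rho^\varepsilon=-\Omega^\varepsilon_{1\ol\beta}dz^{\ol\beta}$, where the index $1$ refers to $s^1$. As $g^{\ol\beta\alpha}\Omega^\varepsilon_{\alpha\ol\beta}=-\varepsilon\,\Omega^\varepsilon_{1\ol1}$, the limit of the form \eqref{eq:HR} is $\frac2n(|\rho^\varepsilon|^2+\varepsilon|\Omega^\varepsilon_{1\ol1}|^2)\,\omega^n\we\beta$. With \eqref{eq:uuni} we arrive at
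\begin{equation}\label{eq:energy}
\int_{X\times\{|s^1|<1\}}|\rho^\varepsilon|^2_{h_\varepsilon}\,\omega^n\we\beta\leq C\,I(s') .
\end{equation}

{\em Step 3: the limit.} We apply Lemma~\ref{le:hartogs} to $v=h_\varepsilon^{-1}\pt_1h_\varepsilon-\wh h^{-1}\pt_1\wh h$. Its fiberwise $\db$-derivative differs from $\rho^\varepsilon$ by a fixed smooth form on $Y$. So on compact subsets of the slice outside $Z$ we have $\int|\pt_1h_\varepsilon|^2\leq CI(s')$. Consequently $\pt_1h$ satisfies the same bound, and $\rho^\varepsilon$ converges weakly to the trace free part of $\rho_1$, which inherits \eqref{eq:energy}. The trace of $\rho_1$ is smooth on $X\times S$. Integrating over $s'$ we obtain $\pt_1h\in L^2_\loc(Y)$ and $\rho_1\in L^2(X\times V)$.

The difference quotients of $h$ with respect to $s$ satisfy linear elliptic systems along $X$, with principal part $\Delta$ and with coefficients whose derivatives along $X$ are locally bounded. By interior estimates $h$ is regular. Differentiating the equation $K(h_s)={\rm const}\cdot\id$ with respect to $s^k$ gives $\db^*\rho_k=0$. The differences of the local matrices $h^{-1}\pt_kh$ form the Kodaira-Spencer cocycle, and uniqueness is Lemma~\ref{le:unique}.
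\end{proof}

\section{Computation of the curvature}\label{sec:curv}
In this section $\cE$ is one of the sheaves $\cF$, $\cHom(\cF,K_X)$, $\cEnd\cF$, and $E$ is the corresponding bundle on $Y$ with the induced metric. Endomorphisms of $F$ act on $E$ as derivations. The operators $\db$, $\db^*$, $G$ and the norms are taken along the fibers. We set $\theta_k=h^{-1}\pt_kh$, $\nabla_k=\pt_k+\theta_k$ and $\nabla_{\ol l}=\pt_{\ol l}$. The curvature component $\rho_{k\ol l}=-\pt_{\ol l}\theta_k$ is, so far, only a distribution on $Y$. On regular forms the usual commutation rules
\begin{equation}\label{eq:comm}
[\db,\nabla_k]=\rho_k\cup,\quad[\db^*,\nabla_{\ol l}]=\rho_l^*\cap,\quad[\db,\nabla_{\ol l}]=[\db^*,\nabla_k]=0
\end{equation}
hold, because they involve just one derivative with respect to $s$.

\begin{lemma}\label{le:uniform}
Local sections of $\cE$ are locally bounded on $X\times S$. Suppose that there are sections of $\cE$ over $X\times S$ that restrict to a basis of $H^0(X\setminus Z_s,E_s)$ for every $s$, as is the case for $\cEnd\cF$. Then
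\begin{equation}\label{eq:gap}
\|u-\Pi u\|_W\leq C\|\db u\|\qquad(u\in W)
\end{equation}
uniformly in $s$. If, moreover, a section $\phi$ and a $(0,1)$-form $\eta$ are bounded, and continuous on $Y$ with all derivatives along $X$, then $G(\phi+\db^*\eta)$ has the same continuity property.
\end{lemma}
\begin{proof}
A local section $\sigma$ induces a holomorphic section on $\wt Y$, so it is bounded with respect to $\wt h$. By \eqref{eq:C0} we have $\log^+|\sigma|_h\leq C+|\log\delta|$. As $\Delta\log^+|\sigma|_h\geq-C$, the first claim follows from (R) and the mean value inequality.

Let $s_j\to s_0$, and let $u_j$ be sections on these fibers with bounded $W$-norms. A subsequence converges in $L^2_\loc(X\setminus Z_{s_0})$ to some $u\in W$. By the uniform Sobolev inequality no $L^2$ mass is lost at $Z_{s_0}$, and $\Pi u_j=0$ implies $\Pi u=0$. This proves \eqref{eq:gap} by contradiction. For $u_j=G(\phi+\db^*\eta)$ the convergence is locally smooth, and the limit has the properties that characterize $G(\phi+\db^*\eta)$ at $s_0$.
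\end{proof}

We compare different fibers by parallel transport. Fix a polygonal path $c(\tau)$ with $c(0)=0$, and for small $t>0$ let $\gamma(\tau)=s+tc(\tau)$. For almost all $s$, the metric $h$ and its derivatives along $X$ are absolutely continuous along $\gamma$, the norms $\|\rho_k\|$ are square integrable along $\gamma$, and $\db^*\rho_k=0$ at almost all points of $\gamma$. The set $\Sigma=\bigcup_\tau Z_{\gamma(\tau)}$ is the projection of a compact semianalytic set of real dimension at most $2n-3$. Over $X\setminus\Sigma$ the equation $\dot P_\tau=-\dot\gamma^k\theta_kP_\tau$, $P_0=\id$, defines smooth unitary isomorphisms $P_\tau:F_s\to F_{\gamma(\tau)}$. They satisfy
\begin{equation}\label{eq:a}
P_\tau^{-1}\circ\db\circ P_\tau=\db+a_\tau,\qquad\dot a_\tau=-\dot\gamma^kP_\tau^{-1}\rho_kP_\tau .
\end{equation}
In particular $a_\tau\in L^2(X)$. By Lemma~\ref{le:W}(c), {\em the transport $P_\tau$ maps bounded elements of $W$ to bounded elements of $W$.}

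In a frame over $U\times V\Subset Y$ the matrices $P_\tau$ are bounded, and
\begin{equation}\label{eq:P}
\|P_\tau-\id\|_{L^2(U\times V)}=O(t).
\end{equation}
It follows that for square integrable $\eta$ we have
\begin{equation}\label{eq:strong}
P_\tau^{-1}\eta(\cdot,s+tc(\tau))\longrightarrow\eta\quad\text{in }L^2(X\times V)\text{ as }t\to0 .
\end{equation}
Indeed, these operators are uniformly bounded, and the claim holds for continuous $\eta$ with compact support in $Y$.

\begin{proposition}\label{pr:second}
On $Y$ we have $\rho_{k\ol l}=G(B_{k\ol l})+\Phi_{k\ol l}\,\id$. In particular $\rho_{k\ol l}\in L^1(X\times V)$ for all $V\Subset S$.
\end{proposition}
\begin{proof}
The right hand side is integrable by \eqref{eq:GN} and \eqref{eq:gap}, and the traces of both sides agree. By polarization it suffices to treat $k=l=1$. Let $c:[0,4]\to\C$ run through the boundary of the unit square in the $s^1$-plane, so that $\oint c\,dc=0$ and $\oint\ol c\,dc=2\ii$. Write $P=P_4$ and $a=a_4$. Then $P$ is a unitary endomorphism of $F_s$ with $\db P=Pa$, so $P\in W$. We compute the limit of $t^{-2}(P-\id)$ in two ways.

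In a frame over $U\times V\Subset Y$ we have, with $\theta(\tau)=\theta_1(\cdot,\gamma(\tau))$,
\[
P-\id=-t\int_0^4\theta(\tau)\dot c(\tau)\,d\tau+t^2\iint_{\tau'<\tau}\theta(\tau)\theta(\tau')P_{\tau'}\,\dot c(\tau)\dot c(\tau')\,d\tau'd\tau .
\]
Here $\theta(\tau)\to\theta_1$ in $L^2$, and $P_{\tau'}\to\id$ boundedly and in measure. So the double integral tends to $\theta_1^2\oint c\,dc=0$ in $L^1$. In the first integral we move the translation to a test function, and find
\begin{equation}\label{eq:hol}
t^{-2}(P-\id)\longrightarrow-2\ii\,\pt_{\ol1}\theta_1=2\ii\,\rho_{1\ol1}
\end{equation}
in the sense of distributions.

Now let $\varphi$ be a smooth trace free endomorphism with compact support in $U\times V$, and let $u=G(\varphi^*)$. By \eqref{eq:gap} and Lemma~\ref{le:W}(b), the functions $|u|$ and $N|\db u|^2$ are uniformly bounded. For almost all $s$ we have
\begin{equation}\label{eq:split}
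\langle P-\id,\varphi^*\rangle=\langle\db P,\db u\rangle=\langle a,\db u\rangle+\langle(P-\id)a,\db u\rangle .
\end{equation}
By \eqref{eq:a} and \eqref{eq:strong} we have $\dot a_\tau/t\to-\dot c(\tau)\rho_1$ and $a_\tau/t\to-c(\tau)\rho_1$ in $L^2(X\times V)$, boundedly in $\tau$. In particular $\|a\|_{L^2(X\times V)}=o(t)$. By \eqref{eq:hardy} and \eqref{eq:gap}, the last term of \eqref{eq:split} is bounded by
\[
C\|a\|\,\|P-\id\|_W\leq C'\|a\|\big(\|a\|+\|P-\id\|_{L^2(U)}\big).
\]
In view of \eqref{eq:P} its integral over $V$ is $o(t^2)$.

On the fiber over $\gamma(\tau)$ the section $P_\tau uP_\tau^{-1}$ belongs to $W$, so its $\db$-derivative is orthogonal to $\rho_1$. This means that $\langle\dot a_\tau,\db u+[a_\tau,u]\rangle=0$ for almost all $\tau$. Hence
\[
t^{-2}\langle a,\db u\rangle=-t^{-2}\int_0^4\langle\dot a_\tau,[a_\tau,u]\rangle\,d\tau\longrightarrow-2\ii\,\langle\rho_1,[\rho_1,u]\rangle
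\]
in $L^1(V)$. Finally $-\langle\rho_1,[\rho_1,u]\rangle=\langle B_{1\ol1},u\rangle=\langle G(B_{1\ol1}),\varphi^*\rangle$. Comparison with \eqref{eq:hol} proves the claim.
\end{proof}

For regular $E$-valued forms $\xi$ and $\eta$ we now have on $Y$
\begin{equation}\label{eq:weak}
\begin{split}
\pt_{\ol l}(\nabla_k\xi,\eta)-\pt_k(\nabla_{\ol l}\xi,\eta)
&=(\nabla_k\xi,\nabla_l\eta)-(\nabla_{\ol l}\xi,\nabla_{\ol k}\eta)\\&\quad-(\rho_{k\ol l}\xi,\eta).
\end{split}
\end{equation}
To see this, write $(\xi,\eta)=\zeta\xi$ in a frame, with a row vector $\zeta$. Then $(\cdot,\nabla_l\eta)=\pt_{\ol l}\zeta$ and $(\cdot,\nabla_{\ol k}\eta)=\pt_k\zeta-\zeta\theta_k$. For smooth $\zeta$ and $\xi$ the identity is the Leibniz rule. Since $\theta_k\in L^2_\loc$ and $\rho_{k\ol l}\in L^1_\loc$, it passes to limits in $C^0\cap W^{1,2}$.

For $k=l$ only derivatives with respect to $s^k$ occur in \eqref{eq:weak}. The projection of a compact part of $Z$ along the $s^k$-direction is a compact set of measure zero. So we can cut off near $Z$ by functions that are {\em independent of $s^k$} and increase to $1$ almost everywhere. If we do this for $\xi=\eta=\sigma$, a local section of $\cE$, the left hand side is $\pt_k\pt_{\ol k}|\sigma|^2$ with $|\sigma|$ bounded, and monotone convergence gives
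\begin{equation}\label{eq:sigma}
\nabla_k\sigma\in L^2_\loc\quad\text{across }Z.
\end{equation}

\begin{lemma}\label{le:curv}
Let $\xi_\mu$ be regular $E$-valued $(0,q)$-forms whose Gram matrix $H_{\mu\ol\nu}=\langle\xi_\mu,\xi_\nu\rangle$ is continuous and positive definite. Assume that the $N|\xi_\mu|^2$ are bounded, that $\nabla_k\xi_\mu$ and $\nabla_{\ol l}\xi_\mu$ are in $L^2(X\times V)$ for $V\Subset S$, and that $\langle\nabla_{\ol l}\xi_\mu,\xi_\nu\rangle=0$. Then $H\in W^{1,2}_\loc$, and its curvature current is
\begin{equation}\label{eq:curv}
R_{\mu\ol\nu k\ol l}=\langle\nabla_{\ol l}\xi_\mu,\nabla_{\ol k}\xi_\nu\rangle+\langle\rho_{k\ol l}\xi_\mu,\xi_\nu\rangle-\langle(\nabla_k\xi_\mu)^\perp,(\nabla_l\xi_\nu)^\perp\rangle ,
\end{equation}
where $\perp$ denotes the component orthogonal to all $\xi_\nu$. All integrands are in $L^1(X\times V)$.
\end{lemma}
\begin{proof}
By \eqref{eq:GN} and the symmetry of $N$,
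\[
\int_X|G(B_{k\ol l})|\,|\xi_\mu|^2\leq C\int_X|B_{k\ol l}|\,N|\xi_\mu|^2\leq C'\|\rho_k\|\,\|\rho_l\| .
\]
So all inner products in \eqref{eq:weak} are integrable over $X\times V$. With the above cut-off functions we may integrate over $X$ both the Leibniz rule for $\pt_k(\xi_\mu,\xi_\nu)$ and the identity \eqref{eq:weak} for $k=l$. This works in any linear coordinates, so by polarization
\begin{gather*}
\pt_kH_{\mu\ol\nu}=\langle\nabla_k\xi_\mu,\xi_\nu\rangle\in L^2_\loc,\\
\pt_{\ol l}\pt_kH_{\mu\ol\nu}=\langle\nabla_k\xi_\mu,\nabla_l\xi_\nu\rangle-\langle\nabla_{\ol l}\xi_\mu,\nabla_{\ol k}\xi_\nu\rangle-\langle\rho_{k\ol l}\xi_\mu,\xi_\nu\rangle\in L^1_\loc .
\end{gather*}
As $H^{-1}\in C^0\cap W^{1,2}_\loc$, the Leibniz rule applies to the curvature current $-\pt_{\ol l}(\pt_kH\cdot H^{-1})$. After lowering an index this current is $-\pt_{\ol l}\pt_kH+\pt_kH\cdot H^{-1}\cdot\pt_{\ol l}H$, which is \eqref{eq:curv}.
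\end{proof}

We verify the hypotheses of this lemma in degree one.

\begin{lemma}\label{le:q1}
Let $\cE=\cF$ or $\cE=\cEnd\cF$ be flat over $S$ with reflexive fibers, and let $\dim H^1(X,\cE_s)$ be constant. Let $\xi$ be the family of harmonic representatives of a holomorphic section of $R^1p_*\cE$. Then $\xi$ is regular, $\|\xi\|$ is continuous, $N|\xi|^2$ is bounded, and $\nabla_k\xi,\nabla_{\ol l}\xi\in L^2(X\times V)$ for $V\Subset S$. For almost all $s$ we have
\[
\nabla_{\ol l}\xi=Q_l\xi=\db G(\rho_l^*\cap\xi),\qquad(\nabla_k\xi)^\perp=T_k\xi ,
\]
where $\perp$ refers to the space of all harmonic representatives.
\end{lemma}
\begin{proof}
By Grauert's theorems \cite[Chapter~III]{BaS76}, the sheaves $R^1p_*\cE$ and $p_*\cE$ are locally free and compatible with base change. So Lemma~\ref{le:uniform} applies, with a frame $\sigma_1,\ldots,\sigma_d$ of $p_*\cE$. We represent the given section by a cocycle $\sigma_{ij}$ on a covering $U_i\times S$. With a partition of unity $\chi_j$ on $X$ we set $b_i=\sum_j\chi_j\sigma_{ij}$ and $\eta=\db b_i$. The form $\eta$ is globally defined, bounded and holomorphic in $s$, and $\nabla_k\eta\in L^2(X\times V)$ by \eqref{eq:sigma}. We have
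\[
\xi=\eta+\db u=\db v_i,\qquad u=-G\db^*\eta,\quad v_i=b_i+u,\quad\Box v_i=0 .
\]
By Lemmas~\ref{le:W}(b) and~\ref{le:uniform}, the functions $|u|$ and $N|\xi|^2$ are bounded, and $u$ is continuous on $Y$ with all derivatives along $X$. Since $\eta$ is bounded, $\|\xi\|^2=\langle\xi,\eta\rangle$ is continuous.

We use parallel transport along a segment $c(\tau)=\tau e$, $0\leq\tau\leq1$. A prime marks an object that is transported back from $s+te$ to $s$. Let $a=a_1$ and $w=u'-u$. Then $w$ is a bounded element of $W$, and
\begin{equation}\label{eq:diff}
\xi'-\xi=(\eta'-\eta)+au'+\db w .
\end{equation}
Harmonicity on the two fibers gives $\langle\xi,\db w\rangle=0$ and $\langle\xi',\db w+aw\rangle=0$. We pair \eqref{eq:diff} with $\db w$ and apply \eqref{eq:hardy} to $|\xi'|^2$:
\begin{align*}
\|\db w\|^2&=-\langle\xi',aw\rangle-\langle\eta'-\eta+au',\db w\rangle\\
&\leq C\big(\|a\|+\|\eta'-\eta\|\big)\|w\|_W .
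\end{align*}
Furthermore $\langle w,\sigma_j\rangle=\langle u',\sigma_j-\sigma_j'\rangle$. So \eqref{eq:gap} yields
\[
\|w\|_W\leq C\Big(\|a\|+\|\eta'-\eta\|+\sum\|\sigma_j'-\sigma_j\|\Big).
\]
By Proposition~\ref{pr:first} and \eqref{eq:sigma} the right hand side is $O(t)$ in $L^2(V)$. Hence $u'-u$ and $\xi'-\xi$ are $O(t)$ in $L^2(X\times V)$. By \eqref{eq:P} the ordinary difference quotients of $u$ are bounded in $L^2_\loc(Y)$. Interior estimates for the equation $\Box v_i=0$, whose coefficients are regular, show that $u$ and $\xi$ are regular. Now $(u'-u)/t$ converges to $(\nabla_e+\nabla_{\ol e})u$ in $L^2_\loc(Y)$ by \eqref{eq:strong}, and likewise for $\xi$. By Fatou's lemma all covariant derivatives of $u$ and $\xi$ with respect to $s$ are in $L^2(X\times V)$.

The rest of the argument takes place on almost every fiber and uses \eqref{eq:comm}. We have $\nabla_{\ol l}\xi=\db\nabla_{\ol l}u$, which lies in $\db W$ by Lemma~\ref{le:W}(c), and $\db^*\nabla_{\ol l}\xi=\rho_l^*\cap\xi$. Since $\db^*$-closed $L^2$ forms are orthogonal to $\db W$, this is the solution of least norm. By \eqref{eq:hardy} the section $\rho_l^*\cap\xi$ defines a bounded functional on $W$, so the solution equals $\db G(\rho_l^*\cap\xi)$.

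Next, $\db\nabla_k\xi=\rho_k\cup\xi$ and $\nabla_k\xi+\rho_kv_i=\db\nabla_kv_i$ with $\nabla_kv_i\in L^2_\loc$. Any other local primitive of $\xi$ differs from $v_i$ by a section $\sum f_j\varsigma_j$ of $\cE_s$, where the $f_j(z)$ are holomorphic and the $\varsigma_j$ are fixed local generators of $\cE$. The form $\rho_k\sum f_j\varsigma_j$ has the primitive $\sum f_j\nabla_k\varsigma_j$, which is in $L^2_\loc$ by \eqref{eq:sigma}. So $\nabla_k\xi$ satisfies the boundary condition, and the set of all solutions is $\nabla_k\xi+\cZ$. As $\db^*\nabla_k\xi=0$, the description \eqref{eq:Z} shows that $(\nabla_k\xi)^\perp$ is orthogonal to $\cZ$. Hence it is $T_k\xi$.
\end{proof}

We can now prove Theorem~\ref{th:main}. In every case the middle term of \eqref{eq:curv} is evaluated by Proposition~\ref{pr:second}. For $q=1$ the claim follows from Lemmas~\ref{le:curv} and~\ref{le:q1}.

For $q=0$ the $\xi_\mu$ are sections of $\cF$. They are bounded and linearly independent on every fiber, so $H$ is continuous and positive definite. We have $\nabla_{\ol l}\xi_\mu=0$, and Lemma~\ref{le:curv} applies by \eqref{eq:sigma}. The section $\nabla_k\xi_\mu$ solves the first equation in \eqref{eq:TQ}. On a reflexive fiber the $\xi_\nu$ span all holomorphic sections over $X\setminus Z_s$, so $(\nabla_k\xi_\mu)^\perp=T_k\xi_\mu$.

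For $q=n$, relative duality \cite{RRV71} identifies the dual of $R^np_*\cF$ with $p_*\cE$, where $\cE=\cHom(\cF,K_X)$. A frame of $p_*\cE$ restricts to a basis of $\Hom(\cF_s,K_X)=H^0(X\setminus Z_s,E_s)$ for every $s$. So the argument for $q=0$ applies to $p_*\cE$. By Section~\ref{sec:l2} the two $L^2$ metrics are dual to each other. The metric on $R^np_*\cF$ therefore has the stated regularity, and
\[
R_{\mu\ol\nu k\ol l}=\langle\rho_{k\ol l}\xi_\mu,\xi_\nu\rangle+\langle T_k\#\xi_\nu,T_l\#\xi_\mu\rangle .
\]
By integration by parts, $\db^*Q=\rho_l^*\cap\xi$ is equivalent to $\db\#Q=\rho_l\cup\#\xi$, where $\rho_l$ acts on $E$ by its negative transpose. Hence $T_l\#\xi=\#Q_l\xi$, and Theorem~\ref{th:main} is proved. \qed

\medskip
The family $\cF$ is called {\em locally trivial}, if near every point $(x,s)$ it is isomorphic to the pull-back of $\cF_s$. Such a family has a Kodaira-Spencer map $T_sS\to H^1(X,\cEnd\cF_s)$. We call the pull-back of the $L^2$ metric by this map the Weil-Petersson metric.

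\begin{corollary}
Let $\cF$ be a locally trivial family of stable reflexive sheaves whose Kodaira-Spencer maps are bijective. Then the Weil-Petersson metric is positive definite, continuous and of class $W^{1,2}_\loc$. Its curvature current is locally integrable and equal to
\[
R_{i\ol\jmath k\ol l}=\int_X\tr\big(G(B_{i\ol l})B_{k\ol\jmath}+G(B_{k\ol l})B_{i\ol\jmath}\big)\frac{\omega^n}{n!}-\langle T_k\rho_i,T_l\rho_j\rangle .
\]
\end{corollary}
\begin{proof}
The sheaf $\cEnd\cF$ is locally trivial as well, hence flat with reflexive fibers $\cEnd\cF_s$. The Kodaira-Spencer classes form a holomorphic frame of $R^1p_*\cEnd\cF$. By Proposition~\ref{pr:first} their harmonic representatives are the $\rho_i$ for almost all $s$. We apply Lemmas~\ref{le:curv} and~\ref{le:q1}. The summand $\Phi_{k\ol l}\,\id$ acts trivially on endomorphisms, and $\rho_l^*\cap\rho_i=-B_{i\ol l}$.
\end{proof}

We have not decided whether the metrics of Theorem~\ref{th:main} are smooth on a dense open subset of $S$ when all fibers are singular.

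\section{The intermediate degrees}\label{sec:ex}
We prove Theorem~\ref{th:sharp}. Equip $\PP^3$ with the Fubini-Study metric. Let $o=[1:0:0:0]$, and let $\varrho$ be the distance from $o$. For $d\geq1$ define $\cG$ by
\[
0\longrightarrow K_{\PP^3}\stackrel{\phi}{\longrightarrow}K_{\PP^3}(d)^{\oplus3}\longrightarrow\cG\longrightarrow0,\qquad\phi=(z_1^d,z_2^d,z_3^d).
\]
This sheaf has homological dimension one and is locally free outside $o$, so it is reflexive. A non-zero map from $\cO(-e)$ to $\cHom(\cG,K_{\PP^3})=\ker(\cO(-d)^{\oplus3}\to\cO)$ is a relation among the $z_i^d$, so $e\geq2d>3d/2$. Hence $\cG$ is stable. We have $H^2(\PP^3,\cG)=H^3(\PP^3,K_{\PP^3})=\C$. The generator is represented by the image of any smooth form $\eta$ with $\db\eta=\phi\,\vartheta$, where $\vartheta$ is a $(3,3)$-form of integral one.

The admissible Hermite-Einstein metric of $\cG$ pulls back to such a metric on $X$. The pull-back of $\cG$ is thus polystable, and as it is simple, it is stable. Products of the generator with non-zero constant $(0,q-2)$-forms on the torus are non-zero classes of degree $q$. Their harmonic representatives are the corresponding products with the harmonic representative $\xi$ of the generator.

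For (a) let $d=4$. Choose $\vartheta_t$ with support in $\{\varrho<t\}$ and $|\vartheta_t|\leq Ct^{-6}$. Then $\|\phi\,\vartheta_t\|\leq Ct$. By Hodge theory on $\PP^3$ we can solve $\db\eta_t=\phi\,\vartheta_t$ with $\|\eta_t\|\leq Ct$. The map $K_{\PP^3}(d)^{\oplus3}\to\cG$ is bounded for the admissible metric. So the generator has norm zero, which proves (a).

For (b) let $d=1$, and take the flat family over $\C$ given by $\phi_s=(z_1-sz_0,z_2,z_3)$. Every fiber is the image of $\cG$ under an isometry of $\PP^3$, and $H^2$ is its only cohomology group. Up to this isometry and a non-zero factor, its Kodaira-Spencer class is that of the motion of $\cG$ by the vector field $v=z_0\,\pt/\pt z_1$, namely the class of $v\,\lrcorner\,\Omega$. So it suffices to compute on $\cG$.

Let $\varpi:\PP^3\setminus\{o\}\to\PP^2$ be the projection, so that $\cG^*\otimes K_{\PP^3}=\varpi^*T^*\PP^2$ outside $o$. The map $\varpi$ is conformal on the orthogonal complement of its fibers. The pull-back of the Fubini-Study metric of $T^*\PP^2$ is therefore projectively Hermite-Einstein, with curvature $O(\varrho^{-2})$. Adjusting the determinant multiplies it by a factor comparable to $\varrho^{-3}$ and gives the admissible metric. This is the familiar conical model (cf.\ \cite{JSW18}).

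The form $\db(\phi^*/|\phi|^2)$ has values in $\cG^*\otimes K_{\PP^3}$ and norm $O(\varrho^{-5/2})$, so it is square integrable. By Stokes' theorem it pairs to $\pm1$ with every smooth representative of the generator. Hence $\xi\neq0$, and the $L^2$ metrics are positive definite. The form $\#\xi$ is $\db$-closed and, by uniqueness, invariant under $U(3)$. Let $\zeta$ be $\varpi^*\omega_{\PP^2}$, regarded as a $(0,1)$-form with values in $\varpi^*T^*\PP^2$. Invariance under the generic isotropy group $U(2)$ shows that $\#\xi=f(\varrho)\zeta$, and closedness shows that $f$ is constant.

Since $\nabla v$ vanishes at $o$, the Hermite-Einstein equation gives $\db^*(v\,\lrcorner\,\Omega)=O(\varrho^{-1})$. By Lemma~\ref{le:unique} the harmonic Kodaira-Spencer form is a non-zero multiple of $\rho=v\,\lrcorner\,\Omega+\db w$, where $w\in W$ and $\Box w=O(\varrho^{-1})$. As $\Delta|w|\geq-C\varrho^{-1}$, the section $w$ is bounded. Interior estimates on rescaled annuli give $\db w=O(\varrho^{-1})$.

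By the K\"ahler symmetries, the contraction of the curvature of $\varpi^*T^*\PP^2$ with $v$ has zero cup product with $\zeta$. The curvature of the admissible metric differs from that curvature by a non-zero multiple of $\varpi^*\omega_{\PP^2}\cdot\id$ and a smooth scalar form. Therefore
\[
\rho\cup\#\xi=c\,\lambda+O(\varrho^{-7/2}),\qquad\lambda=(v\,\lrcorner\,\varpi^*\omega_{\PP^2})\we\zeta,\quad c\neq0 .
\]
The form $\lambda$ is not zero, it is homogeneous under the dilations at $o$, and its norm is of order $\varrho^{-9/2}$.

Suppose that $Q\in L^2$ solves $\db^*Q=\rho^*\cap\xi$, so that $\db\#Q=\pm\rho\cup\#\xi$. We pair this equation with $\chi(\varrho/t)\lambda$, where $0\leq\chi\in C^\infty_c(1,2)$ is not zero. For small $t$ we get
\[
t^{-3}\leq C\,\|Q\|\,\big\|\db^*\big(\chi(\varrho/t)\lambda\big)\big\|\leq C'\,\|Q\|\,t^{-5/2},
\]
which is absurd. On $X$ the same test, multiplied by a constant form on the torus, applies to the products of $\xi$ with constant forms. This proves (b). \qed

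\end{document}
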